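\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[textwidth=16cm, textheight=24cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\oW}{\overline{W}}
\newcommand{\Ap}{\mathrm{Ap}}
\newcommand{\spn}[1]{\langle #1\rangle}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Tor}{Tor}
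\DeclareMathOperator{\End}{End}

\begin{document}

\title{Extremal secant lines and special projections of algebraic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a variety with enough linear syzygies and without lines or conics. We show that an isomorphic projection of $X$ from a $\PP^{t-1}$ fails to be $t$-normal exactly when it has a $(t+2)$-secant line, and that the defect is then $1$ or $t$. The same holds for $v_d(\PP^n)$ when $t\le 3d-6$ and for projections of $v_2(\PP^n)$ from planes. For $v_2(\PP^3)$ we find all special centers explicitly and prove that exactly two Betti tables occur.
\end{abstract}
{\small\textbf{MSC classes:} primary: 14N05, 13D02, secondary: 14N07, 14C05.}

\section{Introduction}

This paper compares two ways in which an isomorphic projection of a variety can be special:
\begin{itemize}
\item it may lie on more hypersurfaces of a given degree than expected,
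\item it may meet some line in many points.
\end{itemize}
Let $X\subset\PP(W)$ be nondegenerate and projectively normal. For a subspace $L\subset W$, let $\pi_L\colon\PP(W)\dashrightarrow\PP(W/L)$ be the projection. We always assume that $\pi_L$ embeds $X$, and we write $X_L$ for the image. When $L$ moves, $h^0(\II_{X_L}(k))-h^1(\II_{X_L}(k))$ is constant, so the extra equations are counted by the defect $h^1(\II_{X_L}(k))$. A \emph{$k$-secant line} is a line meeting $X_L$ in a finite scheme of length $k$. Our main result is the following.

\begin{thm}\label{thm:main}
Let $t=\dim L\ge2$. Assume that one of the following holds:
\begin{enumerate}[label=(\Roman*)]
\item\label{it:I} $X$ satisfies property $N_{t+3}$ and contains no line and no conic,
\item\label{it:II} $X=v_d(\PP^n)$ and $t\le 3d-6$,
\item\label{it:III} $X=v_2(\PP^n)$ and $t=3$.
\end{enumerate}
Then $h^1(\II_{X_L}(k))=0$ for $k>t$, and exactly one of the following occurs:
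\begin{enumerate}[label=(\alph*)]
\item\label{it:none} $X_L$ has no $(t+2)$-secant line and $h^1(\II_{X_L}(t))=0$,
\item\label{it:one} $X_L$ has exactly one $(t+2)$-secant line and $h^1(\II_{X_L}(t))=1$,
\item\label{it:many} the $(t+2)$-secant lines form a ruling of a smooth quadric surface, this surface contains a smooth rational curve of degree $t+3$ lying on $X_L$, and $h^1(\II_{X_L}(t))=t$.
\end{enumerate}
\end{thm}

In particular the theorem covers the projections from planes of all Veronese varieties $v_d(\PP^n)$ with $d\geq 2$.

Our starting point is the work of Jelisiejew, G.~Kapustka and M.~Kapustka \cite{JKK} on projections of $v_2(\PP^3)$ to $\PP^6$. They prove that $X_L$ lies on a cubic if and only if it lies on at least three independent cubics, if and only if $L$ is spanned by partial derivatives of a cubic form. They also characterize these $L$ by the smoothability of the apolar algebra and by Cremona transformations. For a \emph{general} such $L$ they show that there are exactly three cubics. We remove the generality assumption and obtain a complete description.

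\begin{thm}\label{thm:P3}
Let $X=v_2(\PP^3)$ and $t=3$. The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item\label{it:cubic} $X_L$ lies on a cubic,
\item\label{it:five} $X_L$ has a $5$-secant line,
\item\label{it:hankel} in a suitable basis, $L$ is spanned by the three Hankel matrices $(a_{i+j+k})_{0\le i,j\le3}$, $k=0,1,2$, for some scalars $a_0,\dots,a_8$.
\end{enumerate}
The nonzero Betti numbers $\beta_{i,i+j}$, $i\geq1$, of the coordinate ring of $X_L$ are given by the left table if these conditions hold, and by the right table otherwise.
\[
\begin{array}{c|cccccc}
j\backslash i&1&2&3&4&5&6\\\hline
2&3&&&&&\\
3&24&81&100&63&21&3\\
4&5&23&42&38&17&3
\end{array}
\qquad\qquad
\begin{array}{c|cccccc}
j\backslash i&1&2&3&4&5&6\\\hline
3&45&139&182&126&46&7
\end{array}
\]
\end{thm}

The authors of \cite{JKK} ask which Betti numbers of $X_L$ occur as $L$ moves. Theorem~\ref{thm:P3} answers this in their example. They also ask whether the jumps of $h^0(\II_{X_L}(k))$ are related to secants, how large they can be, and whether their values can have gaps. Theorem~\ref{thm:main} answers these questions in the highest degree in which jumps occur. For instance, the cubic defects of the projections of $v_2(\PP^4)$ from planes are exactly $0$, $1$ and $3$.

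The normality of projections was studied by Alzati and Russo \cite{AR}, Kwak and Park \cite{KP}, and Ahn and Kwak \cite{AK}; see \cite{HP} for recent work on projections from a point. The vanishing for $k>t$ under property $N_{t+1}$ is due to \cite{KP,AK}, and it is noted in \cite{KP} that $(t+2)$-secant lines make it sharp. The point of Theorem~\ref{thm:main} is the converse, together with the value of the defect. For rational normal curves the converse is part of the theorem of Gruson, Lazarsfeld and Peskine \cite{GLP}. Secant lines which are extremal with respect to the degree of a variety are studied in \cite{Be,BLPS}. Case~\ref{it:II} does not depend on the conjecture of Ottaviani and Paoletti \cite{OP} that $v_d(\PP^n)$ satisfies $N_{3d-3}$.

In case~\ref{it:I} the assumption on lines cannot be dropped, and for $t=3$ property $N_{t+1}$ is not enough; see Examples~\ref{ex:elliptic} and~\ref{ex:scroll}. We do not know whether $N_{t+2}$ suffices, or whether conics can be allowed in general. Case~\ref{it:III} is an instance where both relaxations are possible.

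Section~\ref{sec:prelim} shows that if $X_L$ is not $t$-normal, then the center is covered by the spans of finite schemes which become collinear after projection. In Section~\ref{sec:general} we prove that only schemes of length $t+2$ can cover it, and we compute the defect. Section~\ref{sec:v2} treats $v_2(\PP^n)$ and ends with the proofs of both theorems.

\section{Preliminaries}\label{sec:prelim}

The base field $\kk$ is algebraically closed of characteristic zero; \cite{JKK} excludes only characteristics $2$ and $3$. Points of $\PP(W)$ are lines in $W$, and $M$ is the homogeneous coordinate ring of $X$. For a subscheme $Z$ we write $\spn Z\subset W$ for its linear span. A finite $Z$ is \emph{independent} if $\dim\spn Z=\deg Z$. Contraction is denoted by $\circ$, the dual numbers by $\kk[\epsilon]$, and the space of binary forms of degree $i$ by $H_i$.

\subsection{Apolarity and linear sections}

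We begin with a standard diagram chase, cf.~\cite{GLP}.

\begin{lem}\label{lem:chase}
Let $\cK_\bullet$ be a complex of sheaves on $\PP^{s-1}$ over $\kk$ or $\kk[\epsilon]$. Suppose that $\cK_i$ is a sum of copies of $\OO(1-i)$ for $1\le i\le s$, and that the homology in degrees $1,\dots,s-1$ has finite support. Then $H^0(\cK_1)$ surjects onto the global sections of the image of $\cK_1\to\cK_0$.
\end{lem}
\begin{proof}
Let $\mathcal B_i\subset\mathcal Z_i\subset\cK_i$ be the boundaries and the cycles. For $1\le i\le s-1$ the group $H^i(\mathcal B_i)$ surjects onto $H^i(\mathcal Z_i)$. It injects into $H^{i+1}(\mathcal Z_{i+1})$, because $H^i(\cK_{i+1})=0$. Since $H^s$ vanishes, descending induction gives $H^1(\mathcal Z_1)=0$.
\end{proof}

A functional $g\in M_2^\vee$ has the \emph{span} $W^\vee\circ g\subset W$. It is \emph{supported on} $Z\subset X$ if it kills all quadrics containing $Z$.

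\begin{defn}
We say that $X$ satisfies $\Ap_p$ if the following holds. Whenever $\Sigma\subset W$ has dimension at most $p$ and $Z=X\cap\PP(\Sigma)$ is finite or empty, every $g\in M_2^\vee$ with span in $\Sigma$ is supported on $Z$.
\end{defn}

The next two lemmas are variants of results of \cite{EGHP}. The case of empty sections appears in \cite{BSV}.

\begin{lem}\label{lem:NpAp}
Suppose that the ideal of a scheme $X$ is generated by quadrics and that its resolution is linear for $p$ steps, as under property $N_p$. Then $X$ satisfies $\Ap_p$, also with coefficients in $\kk[\epsilon]$ and $\Sigma$ a free direct summand of $W[\epsilon]$.
\end{lem}
\begin{proof}
Restrict the resolution of $\OO_X(2)$ to $\PP(\Sigma)$. It remains exact outside $Z$. By Lemma~\ref{lem:chase}, every quadric in $\PP(\Sigma)$ containing $Z$ is the restriction of a quadric containing $X$.
\end{proof}

\begin{lem}\label{lem:sections}
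Let $X$ satisfy $\Ap_p$ with $p\geq1$, and let $Z=X\cap\PP(\Sigma)$.
\begin{enumerate}[label=(\alph*)]
\item If $\dim\Sigma\le p+1$ and $\dim Z\le1$, then $W^\vee\to H^0(\OO_Z(1))$ is onto and $H^1(\OO_Z)=0$.
\item If $\dim\Sigma\le p+3$ and $\dim Z\le1$, then $h^1(\OO_Z)\le1$.
\item If $\dim\Sigma\le p+3$ and $X$ contains no line and no conic, then $\dim Z\le1$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $R=M/\Sigma^\perp M$ and let $x,y$ be general linear forms. We use the exact sequences
\begin{equation}\label{eq:loc}
H^i_\mm(R/x)_j\longrightarrow H^{i+1}_\mm(R)_{j-1}\xrightarrow{\ x\ }H^{i+1}_\mm(R)_j
\end{equation}
and the vanishing of local cohomology in large degrees. If $\dim\Sigma\le p$ and $Z$ is finite, then $\Ap_p$ gives $H^0_\mm(R)_2=0$ and $(R/x)_2=0$. Hence $H^0_\mm(R)_j=0$ for all $j\ge2$.

(a) The last remark applies to $R/x$, so \eqref{eq:loc} gives $H^1_\mm(R)_j=0$ for $j\ge1$. The same vanishing for $R/x$ then gives $H^1(\OO_Z)=H^2_\mm(R)_0=0$.

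(b) Put $R'=R/(x,y)$, so that $\dim R'_1\le p+1$. By $\Ap_p$, every nonzero element of $(R'_2)^\vee$ is a nondegenerate form of rank $p+1$. A pencil contains a degenerate form, so $\dim R'_2\le1$. A nonzero element of $(R'_3)^\vee$ would have proportional partial derivatives, hence be a cube. Its derivatives would have rank one, so $R'_3=0$. By \eqref{eq:loc}, $H^1_\mm(R/x)$ vanishes in degrees $\ge2$ and has dimension at most one in degree $1$. Applying \eqref{eq:loc} again gives $\dim H^2_\mm(R)_0\le1$.

(c) If $\dim Z\ge2$, then a general finite linear section of $Z$ is independent by (a). So $Z$ contains a variety of minimal degree of dimension at least two. Such a variety contains a line or a conic.
\end{proof}

For empty sections the following lemma is a result of Blekherman \cite{Bl}.

\begin{lem}\label{lem:veronese}
For $d\ge3$ the variety $v_d(\PP^n)$ satisfies $\Ap_{3d-3}$.
\end{lem}
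\begin{proof}
We may take $\Sigma$ to be the span of $g$. Let $S$ be the coordinate ring of $\PP^n$ and $G=S/\Ann(g)$. This algebra is Gorenstein of socle degree $2d$. Its Hilbert function $h$ satisfies $h(d)\le3d-3$, and $\Ann(g)_d$ has finitely many zeros. If $h(1)\le3$, then $g$ is supported on $v_d(\PP^m)$ with $m\le2$. This variety satisfies $N_{3d-3}$ \cite{OP}, so Lemma~\ref{lem:NpAp} applies. From now on $h(1)\ge4$.

Let $x,y$ be general linear forms and let $b$ be the Hilbert function of $G/xG$. By duality, the kernel of $x\colon G_i\to G_{i+1}$ has dimension $b(2d-i)$. We use the theorems of Macaulay, Green and Gotzmann \cite[Sections 4.2, 4.3]{BH}. Green's theorem gives $b(d)\le2$. Macaulay's gives $b(i+1)\le b(i)$ whenever $b(i)\le2\le i$.

The ideal $(\Ann(g)_d,x)$ has no zeros. By Gotzmann's theorem, its Hilbert function decreases strictly from degree $d$ until it vanishes. Thus $b(d+2)=0$, and $b(d+1)=0$ unless $(b(d),b(d+1))=(2,1)$. Consequently
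\[
h(d)=b(0)+\dots+b(d)-b(d+1).
\]

We claim that there is a $j$ with $2\le j\le d$ such that $b(j)=b(j+1)\le2$ and $b(2d-j)=0$. Suppose not. Then $b(d)-b(d+1)\ge1$ and $b(d-1)\ge2$. Moreover $b(i)\ge3$ for $1\le i\le d-2$: for $i=1$ this is our assumption, and for $i\geq2$ the inequality $b(i)\le2$ would force $b(d-1)\le1$. Hence $h(d)\ge1+3(d-2)+2+1=3d-2$, a contradiction.

Let $J$ be the ideal generated by $\Ann(g)_{\le j}$. Since $b(2d-j)=0$, we have $(J:x)_j=J_j$. Green's theorem gives $(J,x,y)_j=S_j$. So multiplication by $y$ on $S/(J,x)$ is onto from degree $j$ to degree $j+1$, and it is bijective because $b(j+1)=b(j)$. By the criterion of Bayer and Stillman \cite[Theorem 1.10]{BS}, these three conditions imply that $J$ is $j$-regular.

Let $Y$ be the scheme defined by $J$. Then $g$ is supported on $v_d(Y)$ and $H^1(\II_Y(d))=0$. The section $Y\cap\{x=0\}$ has length at most two, so it is independent, and $H^1(\OO_Y)=0$ by \eqref{eq:loc}. Hence $v_d(Y)$ is $2$-regular. We conclude by applying Lemma~\ref{lem:NpAp} to $v_d(Y)$ in its span.
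\end{proof}

\subsection{Prolongations}

Let $E,F$ be vector spaces and $A\subset E\otimes F$ a subspace. We denote by $A^{(j)}\subset E\otimes\Sym^jF$ the space of elements all of whose contractions with $\Sym^{j-1}F^\vee$ lie in $A$. For $e\in E$ put $F_e=\{\xi: e\otimes\xi\in A\}$. Part (a) below is the known regularity bound for linearly presented modules of finite length, cf.~\cite{KP}.

\begin{lem}\label{lem:prol}
Let $s=\dim E$.
\begin{enumerate}[label=(\alph*)]
\item If $A$ contains no tensor of rank one, then $A^{(j)}=0$ for $j\ge s$.
\item Suppose that $F_e\ne0$ for only finitely many $[e]\in\PP(E)$. Suppose also that $0\neq e\otimes\xi\in A$ and $\dot e\otimes\xi+e\otimes\dot\xi\in A$ imply $\dot e\in\kk e$. Then $A^{(s)}\subset\sum_{[e]}e\otimes\Sym^sF_e$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\cC$ be the cokernel of $A^\perp\otimes\OO(-1)\to F^\vee\otimes\OO$ on $\PP(E)$. Its fibre at $[e]$ is $F_e^\vee$, so in both cases it has finite support. The Koszul complex
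\[
\cK_i=\textstyle\bigwedge^iA^\perp\otimes\Sym^{s-i}F^\vee\otimes\OO(1-i),\qquad 0\le i\le s,
\]
has zeroth homology $(\Sym^s\cC)(1)$. Outside the support of $\cC$ it is exact in degrees less than $s$. The cokernel of $H^0(\cK_1)\to H^0(\cK_0)$ is $(A^{(s)})^\vee$. By Lemma~\ref{lem:chase} it injects into $H^0((\Sym^s\cC)(1))$. This proves (a).

For (b) it suffices to show that at each point $[e]$ of the support, the maximal ideal $\mm$ kills $\Sym^s\cC$. The linear parts of a minimal presentation of $\cC$ at $[e]$ span a subspace of $\mm/\mm^2\otimes F_e^\vee$. Let $A'\subset(\mm/\mm^2)^\vee\otimes F_e$ be its annihilator. Then $\mm\Sym^s\cC/\mm^2\Sym^s\cC$ is dual to $A'^{(s)}$.

A tensor of rank one in $A'$ gives a surjection $\cC\to\kk[\epsilon]$ along a nonzero tangent vector at $[e]$. This is an element $(e+\epsilon\dot e)\otimes(\xi+\epsilon\dot\xi)$ of $A[\epsilon]$ with $\xi\neq0$ and $\dot e\notin\kk e$, which is excluded. So $A'^{(s)}=0$ by (a), and Nakayama's lemma finishes the proof.
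\end{proof}

\subsection{Secants and the deficiency module}\label{ssec:secants}

In this subsection $X$ satisfies $\Ap_{t+2}$ and contains no line. Put $\oW=W/L$ and $U=L^\perp=\oW^\vee$. For $P\subset\oW$ let $Z_P$ be the section of $X$ by the preimage of $P$; it is isomorphic to $X_L\cap\PP(P)$. The object of our study is the module $D$ with
\[
D_k=M_k/U^k=H^1(\II_{X_L}(k)).
\]
We set $A=D_2^\vee$. Each $g\in A$ defines a map $U\to L$, $u\mapsto u\circ g$, that is, a tensor in $L\otimes\oW$. The \emph{rank} and the \emph{image} of $g$ refer to this map.

For a line $\ell=\PP(P)$ the scheme $\Gamma_\ell=Z_P$ is finite. It is independent by Lemma~\ref{lem:sections}, so it has length at most $t+2$. A \emph{secant} is a subscheme $\Gamma$ of some $\Gamma_\ell$ of length $k\ge3$. It determines its line $\ell$. It is \emph{extremal} if $k=t+2$.

Put $L_\Gamma=L\cap\spn\Gamma$, and let $A_\Gamma\subset A$ consist of the elements supported on $\Gamma$. These spaces are dual to $H^1(\II_{\Gamma/\ell}(1))$ and $H^1(\II_{\Gamma/\ell}(2))$. Therefore
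\begin{equation}\label{eq:model}
L_\Gamma=H_{k-3},\qquad A_\Gamma=H_{k-4},
\end{equation}
and $U$ acts by multiplication through $H_1$. In particular $\Gamma$ is extremal if and only if $L_\Gamma=L$.

The functionals on $H^0(\OO_\Gamma(j))$ form a free $\OO_\Gamma$-module of rank one. The \emph{support} of such a functional is the smallest subscheme through which it factors. The support is $\Gamma$ exactly for the generators of this module, which in \eqref{eq:model} are the forms with no zero on $\Gamma$. The support of a nonzero $q\in L_\Gamma$ is again a secant.

\begin{lem}\label{lem:cover}
The space $A$ embeds in $L\otimes\oW$, and $D_k^\vee\subset A^{(k-1)}$. Moreover:
\begin{enumerate}[label=(\alph*)]
\item $A$ has no element of rank one, and each element of rank two lies in $A_{\Gamma_\ell}$ for a line $\ell$ with $\deg\Gamma_\ell\geq4$.
\item $D_k=0$ for $k>t$.
\item No nonzero $f\in D_t^\vee$ lies in $L'\otimes\Sym^{t-1}\oW$ for a proper subspace $L'\subset L$.
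\item If $D_t\ne0$, then every $q\in L$ lies in the image of an element of $A$ of rank two.
\end{enumerate}
\end{lem}
\begin{proof}
A functional killing $U\cdot W^\vee$ has span in $L$, so it is zero by $\Ap_{t+2}$. Hence $M_2=U\cdot W^\vee$ and $M_k=U^{k-1}\cdot W^\vee$. This gives the two inclusions.

If $g\in A\cap(L\otimes P)$ with $\dim P\le2$, then the span of $g$ lies in the preimage of $P$. So $g$ is supported on $Z_P$. If $\dim P=1$, then $Z_P$ is at most a reduced point, and $g(U^2)=0$ forces $g=0$. With \eqref{eq:model} this proves (a). Parts (b) and (c) follow from Lemma~\ref{lem:prol}(a), applied to $A$ and to $A\cap(L'\otimes\oW)$.

For (d), let $q\neq0$ and let $A_q\subset(L/q)\otimes\oW$ be the image of $A$. By (c), a nonzero $f\in D_t^\vee$ has nonzero image in $A_q^{(t-1)}$. So $A_q$ contains a tensor $e\otimes\xi$ of rank one. It lifts to an element $e\otimes\xi+q\otimes\eta$ of $A$, which has rank two by (a).
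\end{proof}

An \emph{extremal curve} is a rational normal curve $B\subset X$ of degree $t+3$ such that
\[
U|_B=\theta H_1\oplus\theta'H_1\qquad\text{for some }\theta,\theta'\in H_{t+2}.
\]
Its projection is the graph of $[\theta:\theta']$ on a smooth quadric. The lines of one ruling cut out extremal secants, namely the divisors of the pencil $\spn{\theta,\theta'}$.

Let $Y$ be an extremal secant or an extremal curve. Its projection $Y_L$ is a divisor of bidegree $(t+2,1)$ on a Segre variety $\PP^1\times\PP(K)$, with $\dim K=1$ or $2$ respectively. Hence
\begin{equation}\label{eq:segre}
H^1(\II_{Y_L}(j))^\vee=H_{t-j}\otimes\Sym^{j-1}K\qquad(j\ge1),
\end{equation}
and $U$ acts through $H_1\otimes K^\vee$ by multiplication and contraction. Since $M_j\to H^0(\OO_Y(j))$ is onto, \eqref{eq:segre} is a subspace of $D_j^\vee$. For $j=1$ we get $L=H_{t-1}$. For $j=2$ we get the space $A_Y=H_{t-2}\otimes K$ of elements of $A$ supported on $Y$.

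\begin{lem}\label{lem:criterion}
Let $Y$ be as above and let $q\in L=H_{t-1}$ have simple roots. Suppose that for every $g=e\otimes\xi+q\otimes\eta\in A$ of rank two:
\begin{enumerate}[label=(\roman*)]
\item $g$ lies in $A_Y$,
\item every element of $A$ of the form $\dot g=\dot e\otimes\xi+e\otimes\dot\xi+q\otimes\dot\eta$ lies in $A_Y$.
\end{enumerate}
Then $D_t^\vee=\Sym^{t-1}K$. This space has dimension $1$ if $Y$ is a secant, and dimension $t$ if $Y$ is a curve.
\end{lem}
\begin{proof}
Let $r_1,\dots,r_{t-1}\in H_1^\vee$ be the roots of $q$. Let $h_i$ be $q$ divided by its $i$-th linear factor, and let $e_i$ span $h_iH_1/q$. The $h_i$ form a basis of $H_{t-2}$ and the $e_i$ form a basis of $L/q$. The image of $A_Y$ in $A_q$ is $\bigoplus_ie_i\otimes(r_i\otimes K)$.

The spaces $r_i\otimes K$ meet pairwise in zero, so this image satisfies the hypotheses of Lemma~\ref{lem:prol}(b). By (i) and (ii) so does $A_q$, with the same spaces $F_{e_i}=r_i\otimes K$. Thus every $f\in D_t^\vee$ is congruent modulo $q$ to a sum $\sum e_i\otimes f_i$ with $f_i\in\Sym^{t-1}(r_i\otimes K)$. By Lemma~\ref{lem:cover}(c) the map $f\mapsto f_1$ is injective. Together with \eqref{eq:segre} this proves the lemma.
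\end{proof}

\section{Projections of varieties without lines and conics}\label{sec:general}

Throughout this section, except in the examples at its end, $X$ satisfies $\Ap_{t+3}$ and contains no line and no conic. Lemma~\ref{lem:sections} gives the following facts.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} If $\dim P\le6$, then $\dim Z_P\le1$, and $h^1(\OO_Y)\le1$ for every subscheme $Y\subset Z_P$.
\item\label{S2} If $\dim P\le4$, then $W^\vee\to H^0(\OO_{Z_P}(1))$ is onto, and $H^1(\OO_Y)=0$ for every $Y\subset Z_P$.
\item\label{S3} If $\dim P\le3$, then $Z_P$ is finite and independent.
\end{enumerate}
For \ref{S3}, note that an integral plane curve $Y$ with $H^1(\OO_Y)=0$ is a line or a conic. We identify subschemes of $X$ with their projections.

\subsection{Adjacent secants}

Two secants $\Gamma,\Gamma'$ are called \emph{adjacent} if $L_\Gamma\cap L_{\Gamma'}\ne0$. Their lines are denoted by $\ell$ and $\ell'$.

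\begin{lem}\label{lem:skew}
The lines of adjacent secants are equal or disjoint. Similarly, let $\Gamma_\epsilon\subset\ell_\epsilon$ be a flat first order deformation of a secant $\Gamma$, and suppose that a constant nonzero $q\in L_\Gamma$ lies in $\spn{\Gamma_\epsilon}$. If $\ell_\epsilon$ lies in a constant plane, then $\ell_\epsilon$ is constant.
\end{lem}
\begin{proof}
Let $Z$ be a plane section containing the schemes in question, and let $q$ be a common nonzero vector of $L$ and of their spans. As $Z$ is independent, $q$ is a well defined functional on $H^0(\OO_Z(1))$. Its support $\Gamma_0\subset\Gamma$ spans $\ell$.

If $u\in U$ vanishes on $\ell'$, then $u\cdot q=0$. So $u$ vanishes on $\Gamma_0$, and hence on $\ell$. Likewise, if $u_0+\epsilon u_1$ vanishes on $\ell_\epsilon$, then $u_0\cdot q=u_1\cdot q=0$. So both $u_0$ and $u_1$ vanish on $\ell$.
\end{proof}

\begin{lem}\label{lem:three}
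Let $\Gamma,\Gamma',\Gamma''$ be secants whose lines $\ell',\ell''$ are disjoint from $\ell$. Suppose that there are $q'\in L_\Gamma\cap L_{\Gamma'}$ and $q''\in L_\Gamma\cap L_{\Gamma''}$, both with support $\Gamma$. Then $\ell,\ell',\ell''$ lie in a common $\PP^3$.
\end{lem}
\begin{proof}
Let $Z'$ and $Z''$ be the sections of $X_L$ by the spans of $\ell\cup\ell'$ and $\ell\cup\ell''$. Let $O',O''\subset\OO_\Gamma$ be the images of $H^0(\OO_{Z'})$ and $H^0(\OO_{Z''})$. They are subalgebras. Put $j=\deg\Gamma$.

Choose $x_0,x_1\in U$ vanishing on $\ell'$ and giving coordinates on $\ell$, with $x_0$ nowhere zero on $\Gamma$. Then $z=x_1/x_0$ generates the algebra $\OO_\Gamma$. For $a\in H^0(\OO_{Z'})$, the section $x_ia$ is the restriction of a linear form by \ref{S2}. That form vanishes on $\Gamma'$, so it is killed by $q'$.

Hence $O'$ is orthogonal to $O'+zO'$ for the nondegenerate pairing $(a,b)\mapsto q'(x_0ab)$ on $\OO_\Gamma$. In particular $O'\ne\OO_\Gamma$, so $zO'\not\subset O'$. It follows that $2\dim O'+1\le j$. The same holds for $O''$. Both algebras contain $1$, so $O'+O''$ has codimension at least two in $\OO_\Gamma$.

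If the two spans are different, then $Z'\cap Z''$ is finite by \ref{S3}, and it contains $\Gamma$. The sequence
\[
0\to\OO_{Z'\cup Z''}\to\OO_{Z'}\oplus\OO_{Z''}\to\OO_{Z'\cap Z''}\to0
\]
then gives $h^1(\OO_{Z'\cup Z''})\ge2$, contrary to \ref{S1}.
\end{proof}

By a \emph{pure curve} we mean a one-dimensional scheme without isolated or embedded points. The duality argument below follows \cite{CFHR}.

\begin{lem}\label{lem:curve}
Let $\dim P=4$ and $Z=Z_P$.
\begin{enumerate}[label=(\alph*)]
\item The scheme $Z$ contains only finitely many pure curves.
\item Let $\Gamma,\Gamma'\subset Z$ be secants of lengths $j,j'$ with disjoint lines. Suppose that some $q\in L_\Gamma\cap L_{\Gamma'}$ has full support on both. Then $\Gamma\cup\Gamma'$ lies on a pure curve $B\subset Z$ with $\dim(L\cap\spn B)\le j+j'-5$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) An integral curve $C\subset Z$ is smooth and rational by \ref{S2}, of some degree $e\geq3$. In $\PP(P)=\PP^3$ we have $\chi(\OO/\II_C^2)=5-4e<0$. So by \ref{S2} the scheme $Z$ does not contain the first neighbourhood of $C$. Hence the local ring of $Z$ at the generic point of $C$ is an Artinian principal ideal ring, and it has finitely many ideals. A pure curve is determined by its stalks at these generic points.

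(b) Put $\Delta=\Gamma\sqcup\Gamma'$ and $\mathcal J=\II_{\Delta/Z}(1)$. The functional $c=(q,-q)$ on $H^0(\OO_\Delta(1))$ has support $\Delta$. It kills $H^0(\OO_Z(1))$ by \ref{S2}. So it comes from a nonzero functional on $H^1(\mathcal J)$, that is, from a nonzero map $\varphi\colon\mathcal J\to\omega_Z$ to the dualizing sheaf.

The sheaf $\omega_Z$ has no subsheaf of finite length. Thus the image of $\varphi$ is $\II_{\Delta\cap B/B}(1)$ for a pure curve $B\subset Z$. Then $c$ factors through $\Delta\cap B$, so $\Delta\subset B$. The image lies in $\omega_B$, with cokernel of finite length. Therefore
\[
\chi(\OO_B(1))-j-j'\le\chi(\omega_B)=-\chi(\OO_B)<0,
\]
where the last inequality uses $H^1(\OO_B)=0$. So $\dim\spn B\le h^0(\OO_B(1))<j+j'$. Finally, $\spn B$ projects onto $P$.
\end{proof}

\subsection{Families of secants}

The secants of length $k$ form a closed subset of the Hilbert scheme of $X$. Over it, the spaces $L_\Gamma$ form a vector bundle of rank $k-2$.

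\begin{lem}\label{lem:regulus}
Let $\cT$ be a complete irreducible curve of pairwise adjacent secants, whose lines lie in a common $\PP^3$. Then these lines form a ruling of a smooth quadric $Q$. There is a smooth rational curve $C\subset X_L\cap Q$ such that $C\cap m=\Gamma_m$ for a general line $m$ of the ruling, and $L_{C\cap m}=L\cap\spn C$ for every line $m$ of the ruling.
\end{lem}
\begin{proof}
A line carries finitely many secants, so the lines form a curve $\cT'\subset\Gr(2,4)\subset\PP^5$. Let $\Gamma_s$ be a local parametrization of $\cT$ at a general point $\Gamma=\Gamma_0$. Choose a local section $q(s)$ of $L_{\Gamma_s}\cap L_\Gamma$ with $q(0)\ne0$. Its derivative lies in $L_\Gamma$, so the constant vector $q(0)$ lies in the span of $\Gamma_s$ to first order.

The tangent vector to $\cT'$ at $\ell$ is a $2\times2$ matrix. By Lemma~\ref{lem:skew} it is invertible, and $\ell$ meets no other line of $\cT'$. So the hyperplane of lines meeting $\ell$ cuts $\cT'$ only at $\ell$, with multiplicity two. Hence $\cT'$ is a conic of pairwise disjoint lines, that is, a ruling of a smooth quadric $Q$.

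Let $C$ be the divisorial part of $X_L\cap Q$. It cuts out $\Gamma_m$ on a general $m$, so it has type $(a,b)$ with $a=C\cdot m\ge3$. From $H^1(\OO_C)=0$ we get $b\le1$. Since $X$ contains no line, $b=1$ and $C$ is irreducible. Thus $C$ is a smooth rational curve of degree $a+1$, and $\dim(L\cap\spn C)\le a-2$. This space contains every $L_{C\cap m}$, and these have dimension $a-2$.
\end{proof}

The next proposition is the main step of the proof.

\begin{prop}\label{prop:nocover}
The union of the spaces $L_{\Gamma_\ell}$, over all lines $\ell$ with $4\le\deg\Gamma_\ell\le t+1$, is not dense in $L$.
\end{prop}
\begin{proof}
Suppose that it is dense. Then for some $k$ with $4\le k\le t+1$ there is an irreducible closed family $\cF$ of secants of length $k$ with two properties. Its general member is of the form $\Gamma_\ell$, and the map
\[
\{(\Gamma,[q]):\Gamma\in\cF,\ q\in L_\Gamma\}\longrightarrow\PP(L)
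\]
is onto. Cutting $\cF$ with general hyperplanes, we may assume that this map is generically finite. Then $c=\dim\cF=t+2-k\ge1$. Call $\Gamma\in\cF$ \emph{good} if $\Gamma=\Gamma_\ell$ and only finitely many members of $\cF$ have the same space $L_\Gamma$. A general member is good.

Every $\Gamma\in\cF$ is adjacent to infinitely many members. Indeed, a general hyperplane section of $\cF$ avoids any given finite set, and its spaces $\PP(L_{\Gamma'})$ sweep out a hypersurface in $\PP(L)$. This hypersurface meets $\PP(L_\Gamma)$, because $k\ge4$. So the set of adjacent pairs has an irreducible component $I$ of dimension greater than $c$ which dominates one factor. Both projections $I\to\cF$ have fibres of positive dimension.

Over a dense open subset of $I$, the triples $(\Gamma,\Gamma',[q])$ with $q\in L_\Gamma\cap L_{\Gamma'}$ form an irreducible variety. After shrinking it, we may assume the following:
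\begin{itemize}
\item one specified entry of the pair is always good,
\item $\ell\ne\ell'$, so that these lines are disjoint,
\item the supports of $q$ in $\Gamma$ and in $\Gamma'$ have constant lengths $j$ and $j'$.
\end{itemize}
Exchanging the two entries if necessary, we assume $j\le j'$.

Fix the first entry $\Gamma$ of a triple. Choose a complete irreducible curve $\cT\subset\cF$ containing infinitely many second entries $\Gamma'$ of triples with this first entry. Since $\Gamma$ has finitely many subschemes, for infinitely many of them the vector $q$ has the same support in $\Gamma$. By Lemma~\ref{lem:three}, applied to that support, their lines $\ell'$ lie in one $\PP^3$ containing $\ell$.

By Lemma~\ref{lem:curve}, infinitely many of these triples give the same pure curve $B$. For each of them, $L_{\Gamma'}$ meets $L\cap\spn B$ in dimension at least $j'-2$. But
\[
\dim(L\cap\spn B)\le j+j'-5<2(j'-2).
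\]
So these infinitely many $\Gamma'$ are pairwise adjacent. Adjacency and lying in the given $\PP^3$ are closed conditions, so Lemma~\ref{lem:regulus} applies to $\cT$.

Let $C$ be the resulting curve. Put $L_C=L\cap\spn C$, and let $a\ge k$ be the degree of $C$ on the lines $m$ of the ruling. A general $\Gamma'\in\cT$ lies on $C$, so $L_{\Gamma'}\subset L_C$. Hence $\Gamma$ is adjacent to every $C\cap m$. The line $\ell$ meets the quadric, so it meets some $m$, and $\ell=m$ by Lemma~\ref{lem:skew}.

If $\Gamma$ is good, then $C\cap\ell\subset\Gamma$. So $a=k$ and $L_\Gamma=L_C$. If the $\Gamma'$ are good, then again $a=k$. In both cases $L_{\Gamma'}=L_C$ for a general $\Gamma'\in\cT$. So a good member shares its space with infinitely many others, a contradiction.
\end{proof}

\subsection{Extremal secants and the value of the defect}

\begin{lem}\label{lem:extremal}
Let $\Gamma$ be an extremal secant with line $\ell=\PP(P)$, and let $L'\subset L$ have dimension two. Let $g'\in A\setminus A_\Gamma$ lie in $L\otimes P+L'\otimes\oW$. Let $P'\supset P$ be the smallest space with $g'\in L\otimes P'$. Then:
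\begin{enumerate}[label=(\alph*)]
\item $\dim P'=4$ and $P^\perp\circ g'=L'$,
\item $Z_{P'}$ contains a unique integral curve $B$, and this is a rational normal curve of degree $\deg(B\cap\Gamma)+1$,
\item $g'$ is the sum of a functional supported on $\Gamma$ and a functional supported on $B$,
\item $L'\subset\spn{B\cap\Gamma}$.
\end{enumerate}
\end{lem}
\begin{proof}
Clearly $\dim P'\le4$. Take a general $y\in U$. Since $y\circ g'\in L\subset\spn\Gamma$, there is a functional $g_\Gamma$ supported on $\Gamma$ with $y\circ g_\Gamma=y\circ g'$. The span of $g'-g_\Gamma$ lies over $P'\cap y^\perp$. By \ref{S3} and $\Ap_{t+3}$, the difference $g'-g_\Gamma$ is supported on $Z_{P'}\cap\{y=0\}$. This scheme is nonempty, because $g'\notin A_\Gamma$. So $Z_{P'}$ has dimension one, and (a) follows from \ref{S3}.

A plane through $\ell$ cuts $Z_{P'}$ in an independent scheme. That scheme contains $\Gamma$ and has length at most $t+3$. No curve in $Z_{P'}$ is planar. Hence $Z_{P'}$ has exactly one component $B$ of dimension one, it is reduced at the generic point of $B$, and the projection of $B$ from $\ell$ has degree one. The curve $B$ is smooth and rational by \ref{S2}. Its section by $\{y=0\}$ is independent and equals that of $Z_{P'}$. This gives (b) and (c).

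As $P^\perp\circ g_\Gamma=0$, we get $L'\subset\spn B\cap\spn\Gamma$. This intersection has codimension two in $\spn B$, and so has its subspace $\spn{B\cap\Gamma}$. This gives (d).
\end{proof}

\begin{prop}\label{prop:count}
If there is no extremal secant, then $D_t=0$. If $X$ contains an extremal curve $B$, then the extremal secants are the divisors of its pencil, and $\dim D_t=t$. In the remaining case there is exactly one extremal secant, and $\dim D_t=1$.
\end{prop}
\begin{proof}
Let $q\in L$ be general. By Lemma~\ref{lem:cover}(a) and Proposition~\ref{prop:nocover}, every $g\in A$ of rank two whose image contains $q$ is supported on an extremal secant. Together with Lemma~\ref{lem:cover}(d), this proves the first claim.

Suppose that $B$ is an extremal curve, and let $\Gamma$ be a divisor of its pencil. We claim that every $g'$ as in Lemma~\ref{lem:extremal} lies in $A_B$. The curve $B'$ given by that lemma meets $\Gamma\subset B$ in length at least four, by part (d). If $B'\ne B$, then $h^1(\OO_{B\cup B'})\ge3$, contrary to \ref{S1}. So $B'=B$, and the claim follows from part (c).

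The claim applies to any nonzero $g'\in A_{\Gamma'}$, where $\Gamma'$ is another extremal secant. So $\ell'$ lies in the span of the quadric, and it meets a line of the ruling. By Lemma~\ref{lem:skew} it equals that line. The claim also applies to the elements $\dot g$ of Lemma~\ref{lem:criterion}, with $L'$ the image of $g$. That lemma now gives $\dim D_t=t$.

Finally, suppose that there is an extremal secant $\Gamma$ but no extremal curve. We may assume that $q$ has support $\Gamma$. Then, whenever Lemma~\ref{lem:extremal} applies with $q\in L'$, it gives a rational normal curve $B\supset\Gamma$ of degree $t+3$. Moreover $P^\perp|_B=\theta H_1$, where $\theta$ is the equation of $\Gamma$ on $B$.

Let $\Gamma'\ne\Gamma$ be extremal. Apply this to some $g'\in A_{\Gamma'}$ whose image contains $q$, and then exchange the roles of $\Gamma$ and $\Gamma'$. By the uniqueness in Lemma~\ref{lem:extremal}(b), both secants lie on the same curve $B$. Then $U|_B=\theta H_1\oplus\theta'H_1$, where $\theta'$ is the equation of $\Gamma'$. So $B$ is extremal, a contradiction. Hence $\Gamma$ is unique, and Lemma~\ref{lem:criterion}(i) holds for $Y=\Gamma$.

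Suppose that Lemma~\ref{lem:criterion}(ii) fails for some $g$ and $\dot g$. Apply Lemma~\ref{lem:extremal} to $g'=\dot g$ and $L'=U\circ g$. Then $\dot g$ is a functional on $H^0(\OO_B(2))=H_{2t+6}$. The functional $\psi=\theta\circ\dot g$ on $H_{t+4}$ satisfies
\[
H_1\circ\psi=L'=U\circ g.
\]
Since $L'\subset\spn\Gamma$, the functional $\psi$ kills $\theta H_2$, so it factors through $\Gamma$. The functional $g$ has support $\Gamma$, because $q\in U\circ g$. Hence $\psi=\theta'\circ g$ for some $\theta'\in H_{t+2}$, and $U$ and $\theta'H_1$ have the same restriction to $\Gamma$. Thus $U|_B=\theta H_1\oplus\theta'H_1$, again a contradiction. Lemma~\ref{lem:criterion} gives $\dim D_t=1$.
\end{proof}

\begin{example}\label{ex:elliptic}
An elliptic normal curve of degree $7$ satisfies $N_4$. Its general projection from a plane is a smooth curve in $\PP^3$. This curve is not $3$-normal, since $21>20$. It has no $5$-secant line, because the planes contained in a $5$-secant $\PP^4$ form a family of dimension at most $5+6<12=\dim\Gr(3,7)$.
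\end{example}

\begin{example}\label{ex:scroll}
The rational normal scroll $X=S(1,t+5)$ satisfies $N_p$ for all $p$. Project it using
\[
U=H_1\oplus(\theta H_2+\theta'H_2)\subset H_1\oplus H_{t+5},
\]
where $\theta,\theta'\in H_{t+3}$ are coprime. Then $D_t$ has the nonzero summand $H_{2t+4}/(\theta,\theta')$.

However, $X_L$ has no $k$-secant line with $k\geq3$. A line meeting the directrix lies in a plane through it, and such a plane cuts $X_L$ in the directrix and at most one fibre. Projection from the directrix sends any other such line to a line meeting the graph of $[\theta:\theta']$ in length at least three. This graph lies on $\PP^1\times\PP^1$ embedded by $\OO(2,1)$. That surface is cut out by quadrics, and its lines meet the graph once.
\end{example}

\section{Projections of $v_2(\PP^n)$ from planes}\label{sec:v2}

Now let $X=v_2(\PP(V))$ and $t=3$, and put $S=\Sym V^\vee$. Thus $L$ is a net of quadrics with no member of rank one or two. The variety $X$ satisfies $N_5$ (\cite{JPW}, see also \cite{OP}), so Subsection~\ref{ssec:secants} applies. A pencil of conics has a singular member. Therefore
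\begin{equation}\label{eq:pencil}
\text{no pencil in $L$ is annihilated by a subspace of $V^\vee$ of codimension three.}
\end{equation}
In particular every secant of length four is independent already in $\PP(V)$.

\begin{lem}\label{lem:diag}
Let $\Gamma$ be a secant of length $k\ge4$ which is independent in $\PP(V)$. Then a general $q\in L_\Gamma$ is a quadric of rank $k$, and $\Gamma$ is determined by $L_\Gamma$. The same holds for flat families of secants over $\kk[\epsilon]$.
\end{lem}
\begin{proof}
Let $V'\subset V$ be the span of $\Gamma$. Then $V'^\vee$ is a free $\OO_\Gamma$-module of rank one. An element $q\in L_\Gamma$ with support $\Gamma$ is an isomorphism $V'^\vee\to V'$, so it determines $V'$. For $q'\in L_\Gamma$, the operator $q^{-1}q'$ is multiplication by $q'/q\in\OO_\Gamma$. By \eqref{eq:model} these elements generate the algebra $\OO_\Gamma$; over $\kk[\epsilon]$ use Nakayama's lemma. The subalgebra $\OO_\Gamma\subset\End(V'^\vee)$ determines $\Gamma\subset\PP(V')$.
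\end{proof}

\subsection{Projections of $v_2(\PP^3)$}

Let $\dim V=4$. We recall what we need from \cite[Section 3]{JKK}, which builds on \cite{CEVV}. The multiplication $\mu\colon\Sym^3U\to S_6$ is a square matrix of size $84$. Its determinant on $\Gr(3,\Sym^2V)$ has divisor $3\cS+3\cS'$. Here $\cS'$ consists of the nets containing a quadric of rank at most two. The divisor $\cS$ is irreducible and consists of the nets spanned by partial derivatives of a cubic. For a net with basis $q_1,q_2,q_3$, the equation of $\cS$ is the Pfaffian of the skew form
\[
\Phi(x,y)=\sum_{(i,j,k)\text{ cyclic}}q_i\circ(x_jy_k-x_ky_j),\qquad x,y\in(V^\vee)^3.
\]
This invariant goes back to Frahm and Toeplitz; see \cite{Ot} for its history and its relation to pentahedra and L\"uroth quartics.

\begin{prop}\label{prop:P3}
Conditions \ref{it:cubic}--\ref{it:hankel} of Theorem~\ref{thm:P3} are equivalent. If they hold, then $\dim D_3=3$, and the extremal secants are the divisors of the pencil on a unique extremal curve.
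\end{prop}
\begin{proof}
By Sylvester's theorem, a general cubic is a sum of five cubes $l_i^3$. So a general $L\in\cS$ lies in the span of the $l_i^2$, and $X_L$ has a $5$-secant line. This is a closed condition outside $\cS'$, so \ref{it:cubic} implies \ref{it:five}.

Let $\Gamma$ be an extremal secant with line $\ell$. By \eqref{eq:pencil}, no subscheme of length four of $\Gamma\subset\PP(V)$ is planar. So $V^\vee\subset H^0(\OO_\Gamma(1))$ is the kernel of a functional with support $\Gamma$. The same is true for $H_3\subset H^0(\OO_\Gamma\otimes\OO_\ell(3))$. Two such functionals differ by a unit. Hence $\Gamma\subset\PP(V)$ extends to an embedding of $\ell$ as a twisted cubic $C$.

Put $B=v_2(C)$, and let $\theta\in H_5$ be the equation of $\Gamma$. The space $U$ contains all quadrics through $\Gamma$, and it restricts on $\Gamma$ to $\theta'H_1$ for some $\theta'\in H_5$. So $B$ is an extremal curve. The binary complete intersection $(\theta,\theta')$ is the annihilator of a functional $a$ on $H_8$, and $L=H_2\circ a$. In the monomial basis of $V^\vee=H_3$ this is \ref{it:hankel}.

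Conversely, assume \ref{it:hankel}, so that $L=H_2\circ a$. If a quartic annihilated $a$, then $L$ would lie in the span of a scheme of length four. It would then meet the span of a subscheme of length two, which is impossible. So $\Ann(a)$ is generated by two quintics, and $v_2(C)$ is an extremal curve. By \eqref{eq:segre} we get $\dim D_3\ge3$, which gives \ref{it:cubic}.

The corank of a matrix is at most the order of vanishing of its determinant. So to prove $\dim D_3\le3$, it suffices to show that the Pfaffian vanishes to order one at $L$.

The net $L$ contains a nonsingular quadric $q_1$. Otherwise it would have constant rank three, and the adjugate matrices would give a square root of $\OO_{\PP^2}(3)$. Put $T=q_1^{-1}q_2$ and $T'=q_1^{-1}q_3$. These operators have no common eigenvector, since such a vector would annihilate a pencil in $L$, contrary to \eqref{eq:pencil}. In particular $[T,T']\ne0$.

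The kernel of $\Phi$ consists of the triples $(v,Tv,T'v)$ with $[T,T']v=0$. It is nonzero and has even dimension, so it has a basis $x=(v,Tv,T'v)$, $y=(w,Tw,T'w)$. Up to a nonzero scalar, the differential of the Pfaffian is
\[
(\dot q_1,\dot q_2,\dot q_3)\longmapsto\sum\dot q_i\circ(x_jy_k-x_ky_j).
\]
If it were zero, we would have $v\cdot Tw=w\cdot Tv$ and $v\cdot T'w=w\cdot T'v$ in $S_2$. Then $v$ would be a common eigenvector. So the order is one, and $\dim D_3=3$.

We have seen that every extremal secant belongs to the pencil of some extremal curve $B$. For any such $B$ the space $D_3^\vee$ equals \eqref{eq:segre}. So $D_3^\vee$ determines the span of $B_L$, hence $\spn B$, and hence $B=X\cap\PP\spn B$.
\end{proof}

\begin{prop}\label{prop:betti}
The Betti numbers of $X_L$ are as stated in Theorem~\ref{thm:P3}.
\end{prop}
\begin{proof}
Let $R=\Sym U/I$ be the coordinate ring of $X_L$. We have $\dim I_3=\dim D_3\le3$, so $I_2=0$ and $\dim D_2=35-28=7$. With $\delta=\dim D_3$, the Hilbert series of $R$ is
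\begin{equation}\label{eq:hilb}
\frac{1+6s+s^2}{(1-s)^4}-3s-7s^2-\delta s^3.
\end{equation}
If $\delta=0$, then $I$ is $4$-regular and $I_3=0$. So its resolution is linear, and \eqref{eq:hilb} gives the right table. From now on $\delta=3$. Then $I$ is $5$-regular. Let $B$ be the extremal curve.

\emph{Row $2$.} We show that a basis $C_1,C_2,C_3$ of $I_3$ has no linear syzygy $\sum l_iC_i=0$. All cubics in $I$ are irreducible, so the $l_i\in U$ would be independent. The $C_i$ would then be the minors $l_jQ_k-l_kQ_j$ for some $Q_i\in\Sym^2U$.

As elements of $S_2$, the $l_i$ have no common factor, since a common factor would annihilate a pencil in $L$. So $Q_i=l_iw$ in $S$, for some $w\in S_2$. Here $w\notin U$, because $I_2=0$ and $C_i\ne0$. The map $w\colon U\to D_2$ has corank at least three. Dually, $A'=A\cap(L'\otimes\oW)$ has dimension at least three, where $L'\subset L$ is the pencil annihilated by $w$.

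Each nonzero $g\in A'$ has rank two. If it is supported on an extremal secant, it lies in $A_B\cap A'$, which has dimension at most two by \eqref{eq:segre}. Otherwise it spans $A_\Gamma$ for a secant of length four with $L_\Gamma=L'$. Such a secant is unique by Lemma~\ref{lem:diag}. So $\dim A'\le2$, a contradiction.

\emph{Row $4$.} The module $M$ has regularity two, so $\beta_{i,i+4}=\dim\Tor_{i+1}(D,\kk)_{i+4}$. This Tor group is the cokernel of
\[
\textstyle\bigwedge^{i+2}U\otimes D_2\longrightarrow\bigwedge^{i+1}U\otimes D_3.
\]
The module $D$ surjects onto the deficiency module of $B_L$, bijectively in degree three. Hence row $4$ is the same for $X_L$ and for $B_L\subset\PP^6$.

In $\PP^3$, the ideal of $B_L$ modulo the quadric is $\bigoplus_jH^0(\OO_{\PP^1\times\PP^1}(j-5,j-1))$. This module has a linear resolution with ranks $5,8,3$. In $\PP^6$, row $4$ is therefore given by the coefficients of $(5+8s+3s^2)(1+s)^3$. Row $3$ now follows from \eqref{eq:hilb}.
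\end{proof}

\subsection{More variables}

Let $V_0\subset V$ be the smallest subspace with $L\subset\Sym^2V_0$. By \eqref{eq:pencil} it has dimension at least four.

\begin{lem}\label{lem:reduce}
Replacing $V$ by $V_0$ changes neither $D_3$ nor the set of extremal secants. Every extremal secant spans $V_0$.
\end{lem}
\begin{proof}
A cubic form with all partial derivatives in $L$ depends on at most three variables. If it is nonzero, then one of its nonzero derivatives has rank at most two. So there is no such form, and $S_1U=S_3$. Since $V_0^\perp S_1\subset U$, we get $U^3\supset V_0^\perp S_1U^2=V_0^\perp S_5$. This proves the claim on $D_3$.

The span in $V$ of an extremal secant contains $V_0$ and has dimension four or five. In the first case it equals $V_0$. In the second case it equals $V_0$ by Lemma~\ref{lem:diag}.
\end{proof}

\begin{prop}\label{prop:more}
Suppose that $V=V_0$ has dimension at least five. Then either there is no extremal secant and $D_3=0$, or there is exactly one and $\dim D_3=1$.
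\end{prop}
\begin{proof}
Let $q\in L$ be general, and let $g$ and $\dot g$ be as in Lemma~\ref{lem:criterion}. Put
\[
g_\epsilon=g+\epsilon\dot g=(e+\epsilon\dot e)\otimes(\xi+\epsilon\dot\xi)+q\otimes(\eta+\epsilon\dot\eta).
\]
Let $\Gamma_\epsilon$ be the section of $X_L$ by the line over $\kk[\epsilon]$ spanned by $\xi+\epsilon\dot\xi$ and $\eta+\epsilon\dot\eta$. Let $\Gamma$ be its special fibre. By Lemma~\ref{lem:NpAp}, $g_\epsilon$ is a $\kk[\epsilon]$-valued functional on $\OO_{\Gamma_\epsilon}(2)$.

If $g$ has support $\Gamma$, then $\Gamma_\epsilon$ is flat. Indeed, $\epsilon a=0$ gives $g(ab)=0$ for all $b$, so $a$ is divisible by $\epsilon$.

Assume that there is no extremal secant. Then $\Gamma$ has length four, and $g$ has support $\Gamma$ by \eqref{eq:model}. So $\Gamma_\epsilon$ spans a free summand $V_\epsilon\subset V[\epsilon]$ of rank four, and both $q$ and $e+\epsilon\dot e$ lie in $\Sym^2V_\epsilon$. The general quadric $q$ has rank at least four by Lemma~\ref{lem:diag}. Hence $V_\epsilon$ is constant and equal to the image $V_q$ of $q$.

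Thus $e$ and $\dot e$ lie in the proper subspace $L'=L\cap\Sym^2V_q$, which depends only on $q$. So $A_q$ satisfies the hypotheses of Lemma~\ref{lem:prol}(b), with at most the single point $\PP(L'/q)$. Every $f\in D_3^\vee$ then lies in $L'\otimes\Sym^2\oW$, and $f=0$ by Lemma~\ref{lem:cover}(c).

Assume now that there is an extremal secant $Y$. By Lemma~\ref{lem:reduce} it is independent in $\PP(V)=\PP^4$. By Lemma~\ref{lem:diag} it is unique, and $q$ has rank five. So $\Gamma$ cannot have length four, and $\Gamma=Y$. Since $q$ has support $\Gamma$, so has $g$. The flat family $\Gamma_\epsilon$ has $L_{\Gamma_\epsilon}=L[\epsilon]$, so it is constant by Lemma~\ref{lem:diag}. Hence $\dot g\in A_Y$, and Lemma~\ref{lem:criterion} gives $\dim D_3=1$.
\end{proof}

All three cases of Theorem~\ref{thm:main} occur for $v_2(\PP^4)$. A general net has no extremal secant, since the nets contained in the span of a secant of length five form a family of dimension at most $20+6<36$. For distinct scalars $a_1,\dots,a_5$, the net $\{\sum h(a_i)x_i^2:\deg h\le2\}$ has exactly one. A general Hankel net in four of the variables has infinitely many.

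It remains to collect the results.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:P3}]
In cases~\ref{it:I} and~\ref{it:II} the variety $X$ contains no line and no conic. It satisfies $\Ap_{t+3}$ by Lemma~\ref{lem:NpAp} and Lemma~\ref{lem:veronese} respectively. In case~\ref{it:III} it contains no line and satisfies $\Ap_{t+2}$. In all cases Lemma~\ref{lem:cover}(b) gives the vanishing for $k>t$.

In cases~\ref{it:I} and~\ref{it:II}, the three alternatives are those of Proposition~\ref{prop:count}. In case~\ref{it:III}, Lemma~\ref{lem:reduce} lets us assume $V=V_0$. If $\dim V=4$, then Proposition~\ref{prop:P3} gives \ref{it:none} or~\ref{it:many}. If $\dim V\ge5$, then Proposition~\ref{prop:more} gives \ref{it:none} or~\ref{it:one}. Theorem~\ref{thm:P3} follows from Propositions~\ref{prop:P3} and~\ref{prop:betti}.
\end{proof}

\end{document}
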